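\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Projectivity in free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B42, 46M10, 46B28}
\keywords{Free Banach lattice; projective Banach lattice; approximation property; subspaces of $c_0$; countable chain condition}

\begin{abstract}
We show that the free Banach lattice $FBL[E]$ is projective if and only if it has the approximation property and $E$ is an $\ell_1$-sum of duals of spaces that embed almost isometrically into $c_0$. The space $E$ itself may fail the approximation property. We also construct isomorphically projective Banach lattices that cannot be renormed to be projective, which answers a question of de Pagter and Wickstead, and we classify the isomorphically projective lattices that are Dedekind $\sigma$-complete.
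\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out which Banach lattices, and in particular which free lattices over Banach spaces, are retracts of a free Banach lattice over a set. The free Banach lattice $FBL(A)$ over a set $A$ is due to de Pagter and Wickstead \cite{dPW15}, and the free Banach lattice $FBL[E]$ over a Banach space $E$ to Avil\'es, Rodr\'iguez and Tradacete \cite{ART18}. All our spaces are real.

The lattice $FBL[E]$ comes with a linear isometric embedding $\delta:E\to FBL[E]$ such that every operator $T$ from $E$ into a Banach lattice equals $\hat T\delta$ for a unique lattice homomorphism $\hat T$, and $\|\hat T\|=\|T\|$. One has $FBL(A)=FBL[\ell_1(A)]$. The generators of $FBL(A)$ obey no relations, so they can be lifted from any quotient. This leads to the following notions from \cite{dPW15}.

\begin{defn}
Let $\lambda\ge1$. A Banach lattice $L$ is
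\begin{enumerate}[(i)]
\item {\em $\lambda$-projective} if for every closed ideal $J$ of a Banach lattice $X$, every lattice homomorphism $T:L\to X/J$ and every $\eps>0$ there is a lattice homomorphism $S$ with $\|S\|\le(\lambda+\eps)\|T\|$ that completes the diagram
$$\xymatrix{&&X\ar[d]\\ L\ar[rr]_T\ar[urr]^{S}&&X/J}$$
\item {\em projective} if it is $1$-projective;
\item {\em isomorphically projective} if it is $\lambda$-projective for some $\lambda$.
\end{enumerate}
\end{defn}

Some authors write $\lambda^+$-projective in (i). Every Banach lattice is a quotient of some $FBL(A)$. Hence $L$ is $\lambda$-projective exactly when, for every $\eps>0$, there are lattice homomorphisms
\begin{equation}\label{retract}
L\xrightarrow{\ S\ }FBL(A)\xrightarrow{\ Q\ }L,\qquad QS=\mathrm{id},\quad \|Q\|\le1,\quad\|S\|\le\lambda+\eps .
\end{equation}

De Pagter and Wickstead proved that $FBL(A)$, and therefore every projective lattice, satisfies the countable chain condition. Avil\'es, Plebanek and Rodr\'iguez Abell\'an \cite{APR18} showed that every $FBL[E]$ satisfies even the $\sigma$-bounded chain condition. These conditions therefore do not tell us which $FBL[E]$ are projective. That problem was raised by Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez Abell\'an \cite{AMR20}, who proved that $E$ must have the Schur property. Our first result solves it for spaces of any density. Recall that $Y$ {\em embeds almost isometrically} into $c_0$ if for every $\eps>0$ it is $(1+\eps)$-isomorphic to a subspace of $c_0$.

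\begin{thm}\label{main}
For a Banach space $E$ the following are equivalent:
\begin{enumerate}[(i)]
\item $FBL[E]$ is projective;
\item $FBL[E]$ has the approximation property, and $E$ is isometric to a sum $(\bigoplus_{i\in I}Y_i^*)_{\ell_1}$, where every $Y_i$ embeds almost isometrically into $c_0$;
\item for every $\eps>0$, every operator $T$ from $E$ into a Banach lattice factors as $T=VU$ through an $\ell_1$-sum of finite-dimensional Banach spaces, with $\|U\|\|V\|\le(1+\eps)\|T\|$.
\end{enumerate}
\end{thm}

One would expect to be able to impose the approximation property in (ii) on $E$ instead. Oikhberg \cite{Oi24} proved that the bounded approximation property passes from $E$ to $FBL[E]$, and for Lipschitz-free spaces it passes in both directions, by a theorem of Godefroy and Kalton \cite{GK03}. For free Banach lattices the converse direction fails.

\begin{thm}\label{noAP}
There is a separable Banach space $E$ without the approximation property such that $FBL[E]$ is projective. In particular, $FBL[E]$ has the approximation property.
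\end{thm}

Among Banach spaces, isomorphic projectivity gives nothing new: by K\"othe's theorem \cite{Ko66} every such space is isomorphic to some $\ell_1(A)$. De Pagter and Wickstead \cite[Question 12.20]{dPW15} asked whether, likewise, every isomorphically projective Banach lattice is isomorphic to a projective one. Kania and Niwi\'nski \cite{KN26} have recently shown that the $2$-projective lattice $\R\oplus_\infty\ell_1$ is not projective, but this lattice is isomorphic to the projective lattice $\ell_1$. We answer the question in the negative. In fact the best constant obtainable by renorming can be any number greater than $1$.

\begin{thm}\label{hierarchy}
For every $\lambda>1$ there is a separable $\lambda$-projective Banach lattice which is not lattice isomorphic to a $\lambda'$-projective Banach lattice for any $\lambda'<\lambda$.
\end{thm}

There is no such example among K\"othe function spaces or dual lattices, where we can give a complete list. It was known that a separable infinite-dimensional projective lattice with order continuous norm is atomic and contains $\ell_1$, see \cite{KN26}.

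\begin{thm}\label{complete}
A Dedekind $\sigma$-complete Banach lattice is isomorphically projective if and only if it is lattice isomorphic to the $\ell_1$-sum of countably many finite-dimensional Banach lattices.
\end{thm}

The proofs rely on the representation found in \cite{ART18}. The lattice $FBL[E]$ is the closed lattice of functions on $E^*$ generated by the evaluations $\delta_x:x^*\mapsto x^*(x)$, under the norm
$$\|f\|=\sup\Big\{\sum_{i=1}^n|f(x_i^*)|:\ n\in\N,\ \sup_{x\in B_E}\sum_{i=1}^n|x_i^*(x)|\le1\Big\}.$$
Its elements are positively homogeneous and weak$^*$ continuous on bounded sets. By \cite[II, Theorem 1.d.1]{LT}, a continuous positively homogeneous function of finitely many elements of $FBL[E]$ belongs to $FBL[E]$.

In particular, $FBL(A)$ consists of functions on $\ell_\infty(A)$ and is generated by the coordinates $g_a:z\mapsto z_a$. A bounded family $(x_a)_{a\in A}$ in a Banach lattice defines a lattice homomorphism $g_a\mapsto x_a$ of norm $\sup_a\|x_a\|$. So the real-valued lattice homomorphisms on $FBL(A)$ are the evaluations at points $z\in\ell_\infty(A)$, and they have norm $\|z\|_\infty$. For $B\subset A$ put $\Pi_Bf(z)=f(z1_B)$. This is a contractive lattice projection onto $FBL(B)$. Every $f$ is fixed by $\Pi_B$ for some countable $B$, and $\Pi_Ff\to f$ along the finite sets $F\subset A$. For finite $F$ the lattice $FBL(F)$ is isomorphic to a $C(K)$-space, so $FBL(A)$ has the approximation property.

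\section{The proof of Theorem \ref{main}}

By the universal property, $FBL[E]$ is projective if and only if $E$ has the following property.
\begin{enumerate}
\item[(L)] For every $\eps>0$, every operator $T$ from $E$ into the quotient $X/J$ of a Banach lattice by a closed ideal lifts to an operator $S:E\to X$ with $\|S\|\le(1+\eps)\|T\|$.
\end{enumerate}
Write $\gamma(T)$ for the infimum of $\|U\|\|V\|$ over all factorizations $T=VU$ through $\ell_1$-sums of finite-dimensional spaces. Again by the universal property, condition (iii) says that $\gamma(\delta)\le1$.

We first recall three known results. The first is Grothendieck's criterion \cite[I, Theorem 1.e.4]{LT}.

\begin{thm}\label{groth}
A Banach space $X$ has the approximation property if and only if $\sum_j\varphi_j(x_j)=0$ whenever $x_j\in X$ and $\varphi_j\in X^*$ satisfy $\sum_j\|\varphi_j\|\|x_j\|<\infty$ and $\sum_j\varphi_j(x)x_j=0$ for all $x\in X$.
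\end{thm}

The second is due to Kalton and Werner \cite{KW95}; in this form it is the case $c=1$ of \cite[Theorem 2.4]{GKL00}.

\begin{thm}\label{KW}
Let $Y$ be a separable Banach space such that
$$\limsup_k\|x+u_k\|=\|x\|+\limsup_k\|u_k\|$$
for every $x\in Y^*$ and every weak$^*$ null sequence $(u_k)$ in $Y^*$. Then $Y$ embeds almost isometrically into $c_0$.
\end{thm}

Thirdly, a projection $P$ is an {\em $L$-projection} if $\|u\|=\|Pu\|+\|u-Pu\|$ for all $u$. The $L$-projections on a Banach space commute and form a complete Boolean algebra \cite[Theorem I.1.10]{HWW93}.

The next lemma is essentially contained in \cite[Section 4]{ART18}. We regard elements of $\ell_1(A)^+$ as measures on $A$.

\begin{lem}\label{majorant}
For every $f\in FBL(A)$ there is $\mu\in\ell_1(A)^+$ such that $\|\mu\|\le\|f\|$ and $|f|\le\sum_a\mu(a)|g_a|$.
\end{lem}

\begin{proof}
For $w\in c_0(A)^+$ let $s(w)$ be the supremum of $\sum_i|f(z^i)|$ over finite families with $\sum_i|z^i|\le w$. The function $s$ is superadditive and positively homogeneous, and $0\le s(w)\le\|f\|\|w\|$. By the Hahn--Banach sandwich theorem there is $\mu\in c_0(A)^*$ with $\|\mu\|\le\|f\|$ and $\mu\ge s$ on $c_0(A)^+$. Thus $|f(z)|\le\sum_a\mu(a)|z_a|$ for $z\in c_0(A)$, and by weak$^*$ continuity for all $z\in\ell_\infty(A)$.
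\end{proof}

\begin{lem}\label{local}
Every finite-dimensional Banach space $G$ has property {\rm (L)}.
\end{lem}

\begin{proof}
Let $T:G\to X/J$ have norm one and let $S_0$ be any linear lifting of $T$. Take $x_1,\dots,x_m\in G$ of norm less than $1+\eps$ whose convex hull contains $B_G$, and liftings $y_i$ of $Tx_i$ of norm less than $1+\eps$. Put
$$v=\sum_i|S_0x_i-y_i|\in J,\qquad u=\sum_i(|S_0x_i|+|y_i|).$$
By Kakutani's theorem we may identify the ideal generated by $u$ with some $C(K)$, so that $u=1$. For $\eta>0$ define $Sx=(1-v/\eta)^+\cdot S_0x$. Then $|Sx_i-S_0x_i|\le v/\eta$, so $S$ lifts $T$. Moreover $|Sx_i|\le|y_i|+\eta u$, so $\|S\|\le1+\eps$ when $\eta$ is small.
\end{proof}

Property (L) passes to $\ell_1$-sums, since we can lift on each summand separately. So Lemma \ref{local} gives the implication (iii)$\Rightarrow$(i). For (ii)$\Rightarrow$(iii) we use a convexity argument of a kind familiar from the theory of $M$-ideals, cf.\ \cite[Chapter VI]{HWW93}.

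\begin{lem}\label{factor}
If $Y$ is a closed subspace of $c_0$ and $X$ has the approximation property, then $\gamma(T)=\|T\|$ for every operator $T:Y^*\to X$.
\end{lem}

\begin{proof}
Assume that $\|T\|=1$. Let $q:\ell_1\to Y^*$ be the quotient map and put $x_j=Tqe_j$. We view $Y\otimes X$ both as a space of finite rank operators $R:Y^*\to X$ and, via $R\mapsto(Rqe_j)_j$, as a subspace of $c_0(X)$. For $m\in\N$ let $K_m\subset c_0(X)$ be the convex set of all $(t_jx_j)_j$, where $t$ is finitely supported, $0\le t\le1$, and $t_j=1$ for $j\le m$.

The distance from $K_m$ to $Y\otimes X$ is zero. Otherwise some $(\varphi_j)\in\ell_1(X^*)$ vanishes on $Y\otimes X$ and is at least $1$ on $K_m$. The first condition gives $(\varphi_j(x))_j\in\ker q$, and so $\sum_j\varphi_j(x)x_j=0$, for every $x\in X$. The second gives $\sum_j\varphi_j(x_j)\ge1$. This contradicts Theorem \ref{groth}.

We can therefore choose finitely supported $0=t^0\le t^1\le t^2\le\cdots$, increasing pointwise to $1$, and finite rank operators $R_0=0,R_1,R_2,\dots$ with
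$$\sup_j\|R_nqe_j-t_j^nx_j\|\le\eps2^{-n}.$$
Then $\sum_n\|(R_n-R_{n-1})qe_j\|\le1+2\eps$ and $R_nqe_j\to x_j$ for every $j$. So $U=(R_n-R_{n-1})_{n\ge1}$ maps $Y^*$ into the $\ell_1$-sum of the ranges of its coordinates, with $\|U\|\le1+2\eps$. We have $T=VU$, where $V$ is summation.
\end{proof}

If (ii) holds, Lemma \ref{factor} shows that $\gamma(\delta|_{Y_i^*})\le1$ for every $i$. Hence $\gamma(\delta)\le1$, which is (iii).

It remains to prove (i)$\Rightarrow$(ii), so suppose that $E$ has (L). By \eqref{retract}, $FBL[E]$ has the approximation property, and our task is to describe $E$.

Let $A=B_E$, and for $x^*\in E^*$ write $\iota x^*=(x^*(a))_{a\in A}\in\ell_\infty(A)$. Let $J$ be the ideal of those $f\in FBL(A)$ that vanish on $\iota(E^*)$. The canonical map $\ell_1(A)\to FBL(A)/J$ vanishes on the kernel of the quotient map $\ell_1(A)\to E$, so it induces a contraction $E\to FBL(A)/J$. Lifting it, we get operators $S_n:E\to FBL(A)$ with
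$$\|S_n\|\le1+1/n,\qquad (S_nu)(\iota x^*)=x^*(u).$$
Let $\mu^n_u$ be given by Lemma \ref{majorant} for $f=S_nu$. Then $\|\mu_u^n\|\le(1+1/n)\|u\|$, and
\begin{equation}\label{head}
|(S_nu)(\iota x^*\cdot1_D)|\le\mu^n_u(D)\quad\text{for }x^*\in B_{E^*},\ D\subset A.
\end{equation}
Moreover
\begin{equation}\label{zonoid}
u=\sum_{a\in A}\theta_a\,\mu_u^n(a)\,a\quad\text{for some }\theta_a\in[-1,1].
\end{equation}
Indeed, such sums form a compact convex set, and $u$ cannot be separated from it because $x^*(u)\le\sum_a\mu_u^n(a)|x^*(a)|$ for all $x^*$.

For $B\subset A$ let $E_B$ be the closed linear span of $B$. Call $B$ {\em admissible} if it is countable and $\Pi_BS_nx=S_nx$ for all $n$ and all $x\in B$, hence for all $x\in E_B$. By a closing-off argument, every countable subset of $A$ lies in an admissible set. The following lemma is the main step.

\begin{lem}\label{centre}
Let $B$ be admissible and let $\cU$ be an ultrafilter on a bounded subset of $E$. Then there are $c\in E_B$ and $r\ge0$ such that
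\begin{enumerate}[(a)]
\item $\lim_{u,\cU}\|u-x\|=r+\|x-c\|$ for every $x\in E_B$;
\item $\lim_{u,\cU}\mu^n_{u-c}(F)\le r/n$ for every $n$ and every finite $F\subset B$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau(x)=\lim_{u,\cU}\|u-x\|$ for $x\in E_B$, and $r=\inf\tau$. Fix $x\in E_B$, $n\in\N$ and a finite set $F\subset B$. By \eqref{zonoid} we can write $u-x=k_u+t_u$, where the vectors $k_u$ form a bounded subset of the span of $F$ and $\|t_u\|\le\mu^n_{u-x}(A\setminus F)$. Along $\cU$ the vectors $k_u$ converge in norm to some $k\in E_B$, so
$$r\le\tau(x+k)\le\lim_{u,\cU}\mu^n_{u-x}(A\setminus F).$$
Subtracting this from the total mass, we obtain
\begin{equation}\label{mass}
\lim_{u,\cU}\mu^n_{u-x}(F)\le(1+1/n)\tau(x)-r.
\end{equation}

Now take $x,y\in E_B$ and $x^*\in B_{E^*}$. As $x-y=(u-y)-(u-x)$, it follows from \eqref{head} and \eqref{mass} that
$$|(S_n(x-y))(\iota x^*\cdot1_F)|\le(1+1/n)(\tau(x)+\tau(y))-2r.$$
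When $F$ increases to $B$, the left-hand side tends to $|x^*(x-y)|$, because $B$ is admissible. Letting $n\to\infty$ we get
$$\|x-y\|\le(\tau(x)-r)+(\tau(y)-r).$$
Thus minimizing sequences for $\tau$ are Cauchy, $\tau$ attains its minimum at some $c$, and $\tau(x)\ge r+\|x-c\|$. The opposite inequality is trivial, so (a) holds. Part (b) is \eqref{mass} for $x=c$.
\end{proof}

\noindent{\sc Claim A.} $E$ is isometric to an $\ell_1$-sum of separable spaces.
\medskip

Let $B$ be admissible and let $c(u)$ be the point given by Lemma \ref{centre} for the principal ultrafilter at $u\in E$. By (a) we have $r=\|u-c(u)\|$ and $\|u\|=\|u-c(u)\|+\|c(u)\|$, while $c(u)=u$ for $u\in E_B$. By (b), \eqref{head} and admissibility,
$$x^*(c(u))=\lim_n\,(S_nu)(\iota x^*\cdot1_B)\quad\text{for every }x^*\in B_{E^*}.$$
So $c$ is linear, and it is an $L$-projection onto $E_B$.

Take a maximal family $(P_i)$ of nonzero $L$-projections with separable ranges such that $P_iP_j=0$ for $i\neq j$. Its pointwise sum $P$ is an $L$-projection onto the $\ell_1$-sum of those ranges. If $\ker P$ contained some $u\ne0$, we could take $B$ with $u\in E_B$ and add $c(\mathrm{id}-P)$ to the family. Hence $P=\mathrm{id}$, which proves Claim A.

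The summands are contractively complemented in $E$, so they inherit (L). Theorem \ref{main} will therefore follow from the next claim.
\medskip

\noindent{\sc Claim B.} If $E$ is separable, then $E=Y^*$ isometrically, where $Y$ embeds almost isometrically into $c_0$.
\medskip

Fix an admissible $B$ with $E_B=E$. For an ultrafilter $\cU$ on $B_E$ let $c_\cU$ and $r_\cU$ be given by Lemma \ref{centre}; by (a), $r_\cU+\|c_\cU\|\le1$. Define a continuous seminorm on $E^*$ by
$$d(y)=\sup_\cU\big|\lim_{u,\cU}y(u)-y(c_\cU)\big|,$$
and put $Y=\ker d$ and $D_\eta=\{y\in B_{E^*}:d(y)\le\eta\}$ for $\eta>0$.

Every $D_\eta$ is weak$^*$ dense in $B_{E^*}$. Indeed, for $x^*\in B_{E^*}$ and a finite $F\subset B$, the functional
$$u\mapsto\frac n{n+1}(S_nu)(\iota x^*\cdot1_F)$$
belongs to $D_{1/n}$ by \eqref{head} and (b), and it tends weak$^*$ to $\frac n{n+1}x^*$ as $F$ increases to $B$.

Next, every $y\in D_\eta$ is at norm distance at most $3\eta/2$ from the convex set $D_{\eta/2}$. If not, some $x^{**}\in B_{E^{**}}$ satisfies
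$$\inf\{x^{**}(y-y'):y'\in D_{\eta/2}\}>3\eta/2.$$
By Goldstine's theorem, $x^{**}$ is the weak$^*$ limit of an ultrafilter $\cU$ on $B_E$. Then $\inf\{(y-y')(c_\cU):y'\in D_{\eta/2}\}>0$, contrary to the weak$^*$ density of $D_{\eta/2}$.

Iterating this, we find that every $y\in D_\eta$ is within $4\eta$ of $B_Y$. So $B_Y$ is weak$^*$ dense in $B_{E^*}$, and $E$ embeds isometrically into $Y^*$. Every ultrafilter $\cU$ on $B_E$ converges to $c_\cU\in B_E$ in the topology $\sigma(E,Y)$. Hence $B_E$ is weak$^*$ compact in $Y^*$, and $E=Y^*$ by the bipolar theorem. In particular $Y$ is separable.

Finally, let $(u_k)$ be a weak$^*$ null sequence in $B_E$. The image $\cU$ of any free ultrafilter on $\N$ has $c_\cU=0$, so by (a) we have $\lim\|x+u_k\|=\|x\|+\lim\|u_k\|$ along that ultrafilter. Thus Theorem \ref{KW} applies, and the proof is complete. \qed

\section{The proof of Theorem \ref{noAP}}

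The approximation property will fail because of the telescoping traces of Enflo \cite{En73}, obtained by a random choice as in Davie \cite{Da73}. The new point is to add to the unit ball some long random-looking vectors. They hardly affect the traces, but they make the Euclidean norm small as an element of $FBL[E]$.

For $n\ge1$ let $H_n$ be the Euclidean space of dimension $2^n$. Let $H$ be the algebraic orthogonal sum of these spaces, with Euclidean norm $|\cdot|$ and projections $P_n:H\to H_n$. Put
$$D_n=2^{-n}P_n-2^{-n-1}P_{n+1}.$$
This operator is symmetric and has trace zero.

There are $2^n$ symmetric random signs, any four of them independent, on a probability space with $2^{4n}$ equally likely points. To get them, take the values of a random polynomial of degree at most three over the field with $2^n$ elements, and send half of the field to $1$ and the other half to $-1$. Normalizing, we obtain a family $\cG_n$ of $2^{4n}$ unit vectors in $H_n$. The fourth moment proof of Khintchine's inequality gives
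\begin{equation}\label{khin}
|y|\le\sqrt3\,2^{n/2}\cdot2^{-4n}\sum_{g\in\cG_n}|\ip yg|\quad\text{for }y\in H_n.
\end{equation}

\begin{lem}\label{random}
There are orthonormal bases $\cB_n$ of $H_n\oplus H_{n+1}$ and a constant $C$ such that
$$|\ip{D_nb}{x}|\le Cn2^{-3n/2}\quad\text{for all }n,\ b\in\cB_n,\ x\in\bigcup_k(\cB_k\cup\cG_k).$$
\end{lem}

\begin{proof}
Choose the bases independently, each according to the rotation invariant distribution. For a given $n$, only vectors $x$ from $\cB_{n-1},\cB_n,\cB_{n+1},\cG_n,\cG_{n+1}$ matter, so there are $O(2^{5n})$ pairs $(b,x)$ to consider.

If $x$ is not $b$, then conditionally on $x$ the vector $b$ is uniformly distributed on the unit sphere of a space of dimension at least $2^n$, and $\ip{D_nb}x$ is a linear function of $b$. If $x=b$, then $\ip{D_nb}b$ has mean zero because $D_n$ has trace zero. In both cases we have a function of mean zero with Lipschitz constant at most $2^{1-n}$. By L\'evy's concentration inequality, its modulus exceeds $n2^{-3n/2}$ with probability at most $2e^{-cn^2}$, where $c>0$ is absolute. The Borel--Cantelli lemma finishes the proof.
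\end{proof}

Consider the set
$$\Sigma=\bigcup_{n}\cB_n\ \cup\bigcup_{n\text{ even}}2^{3n/8}\cG_n,$$
and let $\|\cdot\|$ be the Minkowski functional of its absolutely convex hull. Every $y\in H$ is orthogonal to all but finitely many elements of $\Sigma$, so $\ip y\cdot$ is bounded on $\Sigma$. Hence $\|\cdot\|$ is a norm on $H$. Let $E$ be the completion.
\medskip

\noindent{\sc Claim A.} $E$ fails the approximation property.
\medskip

By Lemma \ref{random},
$$\sum_n\sum_{b\in\cB_n}\|\ip{D_nb}\cdot\|_{E^*}\|b\|\le\sum_n3\cdot2^n\cdot Cn2^{-3n/2}\cdot2^{3(n+1)/8}<\infty.$$
For $x\in H$ we have
$$\sum_n\sum_{b\in\cB_n}\ip{D_nb}x\,b=\sum_nD_nx=\tfrac12P_1x,\qquad\text{while}\qquad\sum_n\sum_{b\in\cB_n}\ip{D_nb}b=0.$$
The finite rank operator $\frac12P_1$ has trace $1$. Subtracting it, we get a nuclear representation of the zero operator on $E$ with trace $-1$. The claim follows from Theorem \ref{groth}.
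\medskip

\noindent{\sc Claim B.} For even $n$ there is a linear map $W_n:H_n\oplus H_{n+1}\to FBL[E]$ which agrees with $\delta$ on $H_n$ and satisfies
$$\|W_nx\|\le\eta_n:=2\sqrt{3Cn}\;2^{-n/8}\quad\text{for }x\in\cB_n\cup P_{n+1}\cB_{n+1}.$$

Let $\|\cdot\|_n$ be the norm on $H_n\oplus H_{n+1}$ whose unit ball is the absolutely convex hull of $\cB_n\cup P_{n+1}\cB_{n+1}$. If $y\in H_n$ and $\|y\|_n\le1$, then
\begin{equation}\label{small}
2^{-n}|y|^2=\ip{D_ny}y\le\max_{b\in\cB_n}|\ip{D_ny}b|=\max_{b\in\cB_n}|\ip{D_nb}y|\le Cn2^{-3n/2}.
\end{equation}
The first inequality holds because $D_ny$ is orthogonal to $H_{n+1}$. The second follows from Lemma \ref{random}, since $\ip{D_nb}{P_{n+1}b'}=\ip{D_nb}{b'}$ for $b'\in\cB_{n+1}$.

Let $K$ be the Euclidean unit sphere of $H_n$. By \eqref{small}, the operator $y\mapsto\ip y\cdot$ from $(H_n,\|\cdot\|_n)$ into $C(K)$ has norm at most $\sqrt{Cn}\,2^{-n/4}$. Its range lies in a subspace of $C(K)$ that is $2$-isomorphic to some $\ell_\infty^m$. So it extends to an operator
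$$W:(H_n\oplus H_{n+1},\|\cdot\|_n)\to C(K),\qquad\|W\|\le2\sqrt{Cn}\,2^{-n/4}.$$

For $x^*\in E^*$ let $px^*\in H_n$ be the vector representing $x^*|_{H_n}$. Extend each $f\in C(K)$ to $H_n$ by positive homogeneity and put $\Theta f=f\circ p\in FBL[E]$. By \eqref{khin},
$$|\Theta f|\le\|f\|_\infty\,\sqrt3\,2^{n/2}\cdot2^{-4n}\sum_{g\in\cG_n}|\delta_g|.$$
Since $\|g\|\le2^{-3n/8}$ for $g\in\cG_n$, we get $\|\Theta\|\le\sqrt3\,2^{n/8}$. Thus $W_n=\Theta W$ is as required in Claim B.
\medskip

For even $n$ define $R_n:H\to FBL[E]$ to be $\delta$ on $H_k$ for $k<n$, to be $W_n$ on $H_n\oplus H_{n+1}$, and to be $0$ on $H_k$ for $k>n+1$. Its values on $\Sigma$ are as follows.
\begin{enumerate}[(i)]
\item If $x\in\cB_k$, then $R_nx=\delta_x$ for $n>k$, and $\|R_nx\|\le\eta_n$ for $n\le k$.
\item If $x\in2^{3k/8}\cG_k$ with $k$ even, then $R_nx=\delta_x$ for $n\ge k$, and $R_nx=0$ for $n<k$.
\end{enumerate}
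Consequently, for every even $m$ and every $x\in\Sigma$,
$$\|R_mx\|+\sum_{n\ge m,\ n\text{ even}}\|(R_{n+2}-R_n)x\|\le1+2\sum_{n\ge m}\eta_n.$$
The operators $R_n$ have finite rank. As in Lemma \ref{factor}, we conclude that $\gamma(\delta)\le1+2\sum_{n\ge m}\eta_n$. Letting $m\to\infty$ gives $\gamma(\delta)\le1$, so $FBL[E]$ is projective by Theorem \ref{main}. \qed

\section{The proof of Theorem \ref{hierarchy}}

Our lattice will consist of functions on a space in which contracting a loop always produces a new loop one level higher. The mechanism is reminiscent of the Whitehead manifold. Weights grow by the factor $\lambda$ from each level to the next, and an equivalent norm cannot change this rate of growth.

Fix $\lambda>1$ and a continuous surjection $\phi$ of the circle $\mathbb T$ onto itself which has degree zero and fixes a point. For $k\ge1$ take the cylinders $\mathbb T\times[n,n+1]$, $n=0,\dots,k$. For $n<k$, glue each point $(x,n+1)$ of the $n$-th cylinder to the point $(\phi(x),n+1)$ of the next one. Collapse the top circle of the last cylinder to a point. Finally, attach the arc $[0,1]$ by its endpoint $1$ to the bottom circle of the first cylinder, and call its free endpoint $o$. The resulting space $T_k$ is a finite CW complex.

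Define a continuous height function $h$ on $T_k$ by $h(t)=t$ on the arc and $h(x,t)=\lambda^t$ on the cylinders. Write $T_k(b)=\{h\le b\}$, and let $C_n$ be the circle $\{h=\lambda^n\}$ for $0\le n\le k$. Sliding points upwards shows that $T_k=T_k(\lambda^{k+1})$ is contractible. As $\phi$ has degree zero, it also shows that the inclusion $T_k(b)\to T_k(\lambda^{n+1})$ is null-homotopic for $b<\lambda^{n+1}$.

\begin{lem}\label{loop}
If $n<k$, then the range of any homotopy that contracts $C_n$ to a point in $T_k$ contains $C_{n+1}$.
\end{lem}

\begin{proof}
Take a point $p$ of the open cylinder $\{\lambda^n<h<\lambda^{n+1}\}$, and a vertical segment $I$ joining its two ends and missing $p$. Then $T_k\setminus\{p\}$ retracts onto $T_k(\lambda^n)\cup I\cup\{h\ge\lambda^{n+1}\}$. This set in turn retracts onto $C_n$: slide $T_k(\lambda^n)$ upwards and send the rest to the lower endpoint of $I$. Hence $C_n$ is not contractible in $T_k\setminus\{p\}$.

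The range in question is thus a compact set containing the open cylinder. It contains $C_{n+1}$ because $\phi$ is onto.
\end{proof}

Finite CW complexes embed into Euclidean spaces and are absolute neighbourhood retracts \cite[Corollary A.10]{Ha02}. Take an embedding $\xi:T_k\to[-1,1]^{d_k}$ with $\xi(o)=0$, and identify $T_k$ with its image under $(h,\xi)$. Thus $T_k\subset\R^{1+d_k}$, $o=0$, and $h$ is the first coordinate. We shall use Borsuk's homotopy extension theorem: a null-homotopic map from a closed subset of a metric space into an absolute neighbourhood retract extends over the whole space.

\begin{lem}\label{retraction}
For $1<\kappa<\lambda$ there is a retraction $r_k:\R^{1+d_k}\to T_k$ such that $h(r_k(v))\le\kappa\lambda|h(v)|$ for every $v$.
\end{lem}

\begin{proof}
Put $b_n=\lambda^n/\kappa$ for $0\le n\le k$ and $b_{k+1}=\infty$, and let $Z_n=\{v\in\R^{1+d_k}:h(v)\le b_n\}$. We define $r_k$ on $Z_n$ by induction, so that it maps $Z_n$ into $T_k(\lambda^n)$ and is the identity on $T_k\cap Z_n=T_k(b_n)$.

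For $v\in Z_0$ let $r_k(v)$ be the point of the arc at height $h(v)^+$. Given $r_k$ on $Z_n$, where $n\le k$, extend it by the identity to the closed set $Z_n\cup T_k(b_{n+1})$. The extended map takes values in $T_k(b_{n+1})$, so it is null-homotopic as a map into $T_k(\lambda^{n+1})$. By Borsuk's theorem it extends to a map $Z_{n+1}\to T_k(\lambda^{n+1})$. For $v\in Z_{n+1}\setminus Z_n$ we have $h(r_k(v))\le\lambda^{n+1}<\kappa\lambda h(v)$.
\end{proof}

Let $A$ be the disjoint union of a point $*$ and of sets $A_k$ of size $1+d_k$. Write the elements of $\ell_\infty(A)$ as $z=(s,v_1,v_2,\dots)$ with $s\in\R$ and $v_k\in\R^{1+d_k}$. Put
$$\Omega=\bigcup_k\{(1,0,\dots,0,v_k,0,\dots):v_k\in T_k\},$$
with the product topology. We regard $\Omega$ as the union of the spaces $T_k$, joined at $o=(1,0,0,\dots)$. Our lattice is
$$L=FBL(A)/\{f:f|_\Omega=0\},$$
with quotient map $\pi$. It is separable, and its elements are functions on the cone $[0,\infty)\Omega$.
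\medskip

\noindent{\sc Claim A.} $L$ is $\lambda$-projective. The real-valued lattice homomorphisms on $L$ are the evaluations at points $z\in[0,\infty)\Omega$, and they have norm $\|z\|_\infty$.
\medskip

Consider the following elements of $FBL(A)$:
$$p_k=\frac{2^{-k}}{1+d_k}\sum_{a\in A_k}|g_a|,\qquad q_k=\sum_{j\ne k}p_j.$$
For $z=(s,v_1,v_2,\dots)$ let $v_k'=(1-q_k(z)/p_k(z))^+v_k$, with $v_k'=0$ if $v_k=0$. If $v_k'\neq0$ then $p_k(z)>p_j(z)$ for all $j\ne k$, so at most one $v_k'$ is nonzero. Fix $\kappa\in(1,\lambda)$ and define
$$\Phi(z)=|s|\cdot\big(1,\ r_1(v_1'/|s|),\ r_2(v_2'/|s|),\ \dots\big),$$
with $\Phi(z)=0$ if $s=0$. Then $\Phi$ maps $\ell_\infty(A)$ into $[0,\infty)\Omega$ and is the identity on $\Omega$.

For $a\in A_k$ the coordinate $\Phi_a$ is a positively homogeneous function of $s$, $v_k$ and $q_k(z)$. This function is continuous, also at $s=0$, because $r_k$ is bounded. Hence $\Phi_a\in FBL(A)$. If $a$ is a height coordinate then $|\Phi_a|\le\kappa\lambda|g_a|$, and for all other $a\in A$ we have $|\Phi_a|\le|g_*|$. So $g_a\mapsto\Phi_a$ defines a lattice homomorphism $R$ on $FBL(A)$ with $\|R\|\le\kappa\lambda$, and $Rf=f\circ\Phi$.

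Now $R$ vanishes on $\ker\pi$ and $\pi R=\pi$. Thus $R$ induces a right inverse of $\pi$ of norm at most $\kappa\lambda$, and $L$ is $\lambda$-projective by \eqref{retract}. If the evaluation at $z\in\ell_\infty(A)$ factors through $\pi$, then $\pi R=\pi$ gives $z=\Phi(z)$. This proves Claim A.
\medskip

\noindent{\sc Claim B.} No equivalent lattice norm makes $L$ $\lambda'$-projective with $\lambda'<\lambda$.
\medskip

Suppose that there is such a norm, and fix $\lambda'<\nu<\nu'<\lambda$. Let $B$ be the new unit ball, and let $w(z)$ be the new norm of the evaluation at $z\in[0,\infty)\Omega$. For $\omega\in T_k$ we have $\|\omega\|_\infty=\max(1,h(\omega))$. So there is $M$, independent of $k$, with
\begin{equation}\label{weights}
M^{-1}\max(1,h(\omega))\le w(\omega)\le M\max(1,h(\omega)).
\end{equation}
Choose $m$ such that $M^2(\nu')^m<\lambda^m$.

The quotient map $FBL(B)\to L$, $g_f\mapsto f$, has a right inverse $S$ which is a lattice homomorphism of norm at most $\nu$ for the new norm. For $\zeta\in\ell_\infty(B)$, Claim A shows that $f\mapsto(Sf)(\zeta)$ is the evaluation at a point $\Psi(\zeta)\in[0,\infty)\Omega$. The coordinates of $\Psi$ are weak$^*$ continuous on bounded sets, and $w(\Psi(\zeta))\le\nu\|\zeta\|_\infty$. For $\omega\in\Omega$ put $\iota\omega=(f(\omega))_{f\in B}$. Then $\|\iota\omega\|_\infty=w(\omega)$ and $\Psi(\iota\omega)=\omega$, and $\iota$ is weak$^*$ continuous on bounded sets. Define
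$$\Lambda(\omega,t)=\Psi\big((1-t)\iota\omega+t\,\iota o\big),\qquad\omega\in\Omega,\ t\in[0,1].$$

Any sequence of points $\omega_k\in T_k(\lambda^m)$ is bounded and tends weak$^*$ to $o$. Hence the first coordinate of $\Lambda$ tends to $1$, uniformly on $T_k(\lambda^m)\times[0,1]$, as $k\to\infty$. Fix $k\ge m$ for which it is at least $\nu/\nu'$ on that set. Divide $\Lambda$ by its first coordinate, and then apply the retraction $\Omega\to T_k$ that sends $\Omega\setminus T_k$ to $o$. We obtain a continuous map $H:T_k(\lambda^m)\times[0,1]\to T_k$ with
$$H(\omega,0)=\omega,\qquad H(\omega,1)=o,\qquad w(H(\omega,t))\le\nu'\max(w(\omega),w(o)).$$

Let $w_n$ be the supremum of $w$ on $C_n\cup\{o\}\subset T_k$. By Lemma \ref{loop}, $w_{n+1}\le\nu'w_n$ for $n<m$. Together with \eqref{weights} this gives
$$M^{-1}\lambda^m\le w_m\le(\nu')^mw_0\le M(\nu')^m,$$
contrary to the choice of $m$. This proves Claim B and the theorem. \qed

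\section{The proof of Theorem \ref{complete}}

Countable $\ell_1$-sums of finite-dimensional Banach lattices are projective by \cite[Theorems 11.1 and 11.8]{dPW15}. Conversely, let $L$ be infinite-dimensional, Dedekind $\sigma$-complete and isomorphically projective. By \eqref{retract}, $L$ is lattice isomorphic to a closed sublattice of some $FBL(A)$.
\medskip

\noindent{\sc Claim.} The order of $L$ is given by a $1$-unconditional basis.
\medskip

If the norm of $L$ were not order continuous, then $L$ would contain a lattice copy of $\ell_\infty$, see \cite[Section 2.4]{MN91}. We would get a lattice embedding $j:\ell_\infty\to FBL(A)$. Take a countable $B\subset A$ with $\Pi_Bje_n=je_n$ for all $n$. Then $|\Pi_Bjx|\ge|x_n|\,je_n$ for every $x\in\ell_\infty$ and every $n$. So $\Pi_Bj$ embeds $\ell_\infty$ into the separable space $FBL(B)$, which is impossible.

Thus the norm is order continuous, and closed ideals of $L$ are projection bands. We now argue as in \cite{KN26}. The kernel of a nonzero real-valued lattice homomorphism is a band whose complement is spanned by an atom. Such homomorphisms separate the points of $L$, so every nonzero positive element dominates an atom. A maximal disjoint family of atoms therefore spans a dense subspace of $L$. It is countable by the countable chain condition in $FBL(A)$, and the claim follows.
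\medskip

Let $\pi_n$ be the basis projections, with $\pi_0=0$. Let $(u_j)$ be dense in $B_L$, let $Q:FBL(\N)\to L$ be the quotient map with $Qg_j=u_j$, and let $S$ be a lattice homomorphism with $QS=\mathrm{id}$. Write $\Pi_m=\Pi_{\{1,\dots,m\}}$. Starting from $n_0=m_0=m_{-1}=0$, choose alternately $n_k>n_{k-1}$ and $m_k>m_{k-1}$ so that
$$\|u_j-\pi_{n_k}u_j\|\le2^{-k}\ \text{ for }j\le m_{k-1},\qquad\|(\mathrm{id}-\Pi_{m_k})S\pi_{n_k}\|\le2^{-k}.$$

Take $x\in L$, put $x_k=(\pi_{n_k}-\pi_{n_{k-1}})x$, and let $\mu$ be given by Lemma \ref{majorant} for $Sx$. Since $|Sx_k|\le|Sx|$, the vector $y_k=Q\Pi_{m_k}Sx_k$ satisfies
$$|y_k|\le\sum_{j\le m_k}\mu(j)|u_j|,\qquad\|y_k-x_k\|\le2^{-k}\|x\|.$$
Applying the band projection $\mathrm{id}-\pi_{n_{k-1}}$, which fixes $x_k$, we get
$$\|x_k\|\le2^{-k}\|x\|+2^{1-k}\|\mu\|+\sum_{m_{k-2}<j\le m_k}\mu(j).$$
Hence $\|x\|\le\sum_k\|x_k\|\le(1+4\|S\|)\|x\|$, and $x\mapsto(x_k)_k$ is the required lattice isomorphism. \qed

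\section{Concluding remarks}

For spaces with the approximation property, Theorem \ref{main} takes a simpler form.

\begin{rem}
If $E$ has the approximation property, then $FBL[E]$ is projective if and only if for every $\eps>0$ the space $E$ is $(1+\eps)$-isomorphic to a $(1+\eps)$-complemented subspace of an $\ell_1$-sum of finite-dimensional spaces. Indeed, the latter condition means that $\gamma(\mathrm{id}_E)\le1$. It clearly implies (iii), and it follows from (ii) by Lemma \ref{factor} with $X=E$.
\end{rem}

By Theorem \ref{noAP}, the approximation property of $FBL[E]$ in (ii) cannot be replaced by that of $E$. It cannot be omitted either.

\begin{example}
Let $X$ be Szankowski's Banach lattice without the approximation property \cite[II, Section 1.g]{LT}. By Theorem \ref{groth} there are $x_j\to0$ in $X$ and $(\varphi_j)\in\ell_1(X^*)$ with $\sum_j\varphi_j(x)x_j=0$ for all $x\in X$ and $\sum_j\varphi_j(x_j)=1$. The operator $\ell_1\to X$, $e_j\mapsto x_j$, has a weak$^*$ closed kernel $N$, so $E=\ell_1/N$ is the dual of a subspace of $c_0$.

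Since $(\varphi_j(x))_j\in N$ for every $x$, we have $\sum_j\varphi_j(R(e_j+N))=0$ for every finite rank operator $R:E\to X$. The same holds for pointwise limits of bounded sequences of such operators. For the operator $e_j+N\mapsto x_j$ the sum equals $1$. So this operator does not factor through an $\ell_1$-sum of finite-dimensional spaces, and $FBL[E]$ is not projective.
\end{example}

Theorem \ref{complete} yields an isomorphic version of Theorem \ref{main} for spaces with an unconditional basis.

\begin{rem}
If $E$ has an unconditional basis, then $FBL[E]$ is isomorphically projective if and only if $E$ is isomorphic to an $\ell_1$-sum of finite-dimensional spaces. Indeed, we may assume that the basis is $1$-unconditional. Then $E$ is a lattice retract of $FBL[E]$ by \cite[Theorem 4.1]{AMRT22}, and Theorem \ref{complete} gives one implication. The other follows from Theorem \ref{main}.
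\end{rem}

For a general Banach space $E$, Lemma \ref{local} shows that $FBL[E]$ is isomorphically projective whenever $\gamma(\delta)<\infty$. We do not know whether the converse holds. The proof of Lemma \ref{centre} needs liftings of norm close to one, and Theorem \ref{hierarchy} shows that, for general Banach lattices, renorming does not provide them.

\begin{thebibliography}{99}

\bibitem{AMRT22} A. Avil\'es, G. Mart\'inez-Cervantes, J. Rodr\'iguez, P. Tradacete, {\em A Godefroy--Kalton principle for free Banach lattices}, Israel J. Math. 247 (2022), 433--458.

\bibitem{AMR20} A. Avil\'es, G. Mart\'inez-Cervantes, J.D. Rodr\'iguez Abell\'an, {\em On projective Banach lattices of the form $C(K)$ and $FBL[E]$}, J. Math. Anal. Appl. 489 (2020), 124129.

\bibitem{APR18} A. Avil\'es, G. Plebanek, J.D. Rodr\'iguez Abell\'an, {\em Chain conditions in free Banach lattices}, J. Math. Anal. Appl. 465 (2018), 1223--1229.

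\bibitem{ART18} A. Avil\'es, J. Rodr\'iguez, P. Tradacete, {\em The free Banach lattice generated by a Banach space}, J. Funct. Anal. 274 (2018), 2955--2977.

\bibitem{Da73} A.M. Davie, {\em The approximation problem for Banach spaces}, Bull. London Math. Soc. 5 (1973), 261--266.

\bibitem{En73} P. Enflo, {\em A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{GK03} G. Godefroy, N.J. Kalton, {\em Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.

\bibitem{GKL00} G. Godefroy, N.J. Kalton, G. Lancien, {\em Subspaces of $c_0(\N)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. 10 (2000), 798--820.

\bibitem{HWW93} P. Harmand, D. Werner, W. Werner, {\em $M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{Ha02} A. Hatcher, {\em Algebraic topology}, Cambridge University Press, 2002.

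\bibitem{KW95} N.J. Kalton, D. Werner, {\em Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. 461 (1995), 137--178.

\bibitem{KN26} T. Kania, M. Niwi\'nski, {\em Semiprojective Banach lattices}, preprint (2026), arXiv:2604.10624.

\bibitem{Ko66} G. K\"othe, {\em Hebbare lokalkonvexe R\"aume}, Math. Ann. 165 (1966), 181--195.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, {\em Classical Banach spaces I, II}, Springer, 1977, 1979.

\bibitem{MN91} P. Meyer-Nieberg, {\em Banach lattices}, Springer, 1991.

\bibitem{Oi24} T. Oikhberg, {\em Geometry of unit balls of free Banach lattices, and its applications}, J. Funct. Anal. 286 (2024), 110351.

\bibitem{dPW15} B. de Pagter, A.W. Wickstead, {\em Free and projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 105--143.

\end{thebibliography}

\end{document}
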